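\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hilb}[1]{\mathrm{Hilb}^{#1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}

\title[The number of birational models]{Birational geometry of hyperk\"ahler manifolds in high dimension: the number of models}
\author{Claude}
\date{Autonomous unpublished manuscript}

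\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number of birational models of a projective hyperk\"ahler manifold of $K3^{[n]}$ or generalized Kummer type as $n\to\infty$. In particular, the Hilbert scheme of $n$ points on a K3 surface of Picard rank $\rho\geq2$ has $n^{\rho(\rho+3)/2+o(1)}$ non-isomorphic models, and almost none of them is a Lagrangian fibration. In Picard rank one we determine the asymptotic number of chambers in the movable cone, and hence the number of flops between the Hilbert scheme and a (twisted) Beauville-Mukai system.
\end{abstract}

\maketitle

\section{Introduction}

The Kawamata-Morrison Cone Conjecture predicts that a projective hyperk\"ahler manifold $X$ is birational to only finitely many hyperk\"ahler manifolds, up to isomorphism. These are its \emph{birational models}, and we write $b(X)$ for their number. Finiteness was proved by Markman and Yoshioka~\cite{MY15} for the two known infinite series, and in greater generality by Amerik and Verbitsky~\cite{AV17}.

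The models correspond to chambers in the movable cone, whose walls were described by Bayer and Macr\`i~\cite{BM14}. The chambers have been counted in individual cases. For a general K3 surface $S$ of degree two, the movable cones of $\Hilb{2}(S)$, $\Hilb{5}(S)$ and $\Hilb{10}(S)$ have $2$, $5$ and $11$ chambers, by work of Mukai, Hellmann, and Qin and Sawon (see~\cite[Section~4]{QS22}). Beri and Cattaneo~\cite{BC22} treated $\Hilb{3}(S)$ in the presence of a birational involution, and pointed out that even upper bounds become difficult as the number of points grows, since more and more Pell's equations are involved. Beri and Manivel~\cite{BeM25} studied the chambers in a particular infinite family. When the degree is large compared to the number of points, Qin and Sawon proved that the walls disappear.

\begin{thm}\cite[Theorem~3.2 and Remark~3.3]{QS22}\label{QS}
Let $S$ be a K3 surface of Picard rank one and degree $2\Delta k^2$, and let $h$ be coprime to $k$. If $k\geq\Delta h(h-1)^2+\frac{3h}{2}$, then $b(\Hilb{\Delta h^2+1}(S))=1$.
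\end{thm}

Here we count the models in the opposite regime, in every Picard rank. Let $X$ be a projective hyperk\"ahler manifold of dimension $2n\geq4$ and Picard number $\rho+1$. Assume that it is of $K3^{[n]}$ or generalized Kummer type, and put $N=n-1$ or $N=n+1$, respectively. Its algebraic Mukai lattice $\Lambda$ contains a primitive vector $v$ with $v^2=2N$ and $v^\perp=\NS(X)$. Define
\[
D=|\disc\Lambda|,\qquad t=[\Lambda:\Z v\oplus\NS(X)],\qquad \lambda=\frac{(2N)^{(\rho+2)/2}}{\sqrt D}.
\]
For $X=\Hilb{n}(S)$, the integer $\rho$ is the Picard rank of $S$, while $D=|\disc\NS(S)|$ and $t=2N$. We will see that $\lambda$ measures the density of the walls. In Theorem~\ref{QS} it equals $2\Delta h^3/k$, so the hypothesis there says roughly that $\lambda\leq2$.

Let $\Hh$ be the $\rho$-dimensional hyperbolic space of rays in the positive cone of $\NS(X)_\R$, and let $\Gamma$ be the group of isometries of $\Hh$ induced by Hodge monodromy operators.

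\begin{main}[=Theorem~\ref{global}]
Fix $\rho\geq2$. Let $X$ run through any sequence of manifolds as above with $\lambda\to\infty$ and $t\to t_0\in\{2,3,\dots,\infty\}$. Then
\[
b(X)\sim C_\rho(t_0)\,\lambda^\rho\,\vol(\Gamma\backslash\Hh),
\]
where $C_\rho(t_0)$ is the positive constant given by~\eqref{C}. Moreover, a proportion $1-o(1)$ of the models have a rational polyhedral nef cone, a finite automorphism group, and no Lagrangian fibration.
\end{main}

The lattice $\Lambda$ is allowed to vary along the sequence. The condition on $t$ holds after passing to a subsequence, unless $\Lambda$ splits as $\Z v\oplus\NS(X)$. When the volume is estimated, the discriminant cancels.

\begin{cor}\label{growth}
In the situation of the Main Theorem, $b(X)=t^\rho\, n^{\rho(\rho+1)/2+o(1)}$. In particular, if $S$ is a projective K3 surface of Picard rank $\rho\geq2$, then
\[
b(\Hilb{n}(S))=n^{\rho(\rho+3)/2+o(1)}.
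\]
Here $S$ may vary with $n$, provided that $|\disc\NS(S)|=o(n^{\rho+2})$.
\end{cor}

Birational manifolds of $K3^{[n]}$ type are derived equivalent~\cite{MSYZ25}, so this is also a lower bound for the number of Fourier-Mukai partners of $\Hilb{n}(S)$. The method applies to $\rho=1$ in a shorter range (Theorem~\ref{ranktwo}), and for Hilbert schemes the answer is completely explicit.

\begin{thm}\label{BMcount}
Let $S$ be a K3 surface of Picard rank one and degree $2d$, and suppose that $N/d\to\infty$. The number of chambers in the movable cone of $\Hilb{N+1}(S)$ is asymptotic to
\[
\frac{N^{3/2}}{2\pi^2\sqrt d}\,\log E,
\]
where $E$ is defined as follows:
\begin{enumerate}
\item if $Nd$ is a square, then $E=N$;
\item if $Nd$ is not a square and $Np^2-dq^2=1$ is solvable, then $E=p\sqrt N+q\sqrt d$ for the least positive solution;
\item otherwise $E=p+q\sqrt{Nd}$ for the least positive solution of $p^2-Ndq^2=1$ with $p\equiv\pm1\pmod N$.
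\end{enumerate}
\end{thm}

For example, the numbers $2,5,11,\dots$ of chambers for $\Hilb{h^2+1}(S)$ in degree two grow like $h^3\log h/\pi^2$. The hypothesis $d=o(N)$ cannot be relaxed to $d=O(N)$, because for $d=4N$ there is a single chamber~\cite{Mark06,Saw07}.

The proof of the Main Theorem has three steps. First, near a point of $\Hh$ at which a certain lattice has no short vectors, we count chambers using Zaslavsky's formula~\cite{Zas77} and an equidistribution argument for sublattices in the spirit of Schmidt~\cite{Sch98}. Second, the non-divergence method of Dani and Margulis, in the form given in~\cite{KM98}, shows that such points fill up almost all of $\Gamma\backslash\Hh$. The remaining region is small, but the walls can be much denser there. The third step shows that every chamber reaches a point where the density is under control.

Section~2 translates the problem into the geometry of numbers, and Section~3 contains the proof of the Main Theorem. In Section~4 we count flops and deduce Corollary~\ref{growth}. Picard rank one and Beauville-Mukai systems are the subject of Section~5.

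\section{Setting}

The lattice $H^2(X,\Z)$ has a natural primitive embedding, up to isometry, into an even unimodular lattice $\widetilde\Lambda$ of rank $24$ or $8$. Its orthogonal complement is generated by a vector $v$ with $v^2=2N$; see~\cite[Section~9]{Mar11} and~\cite{Wie18}. The lattice $\Lambda$ is the saturation of $\Z v\oplus\NS(X)$, and it has signature $(2,\rho)$. Put $V=\NS(X)_\R$, and identify $\Hh$ with the sheet of $\{x\in V\mid x^2=1\}$ that meets the ample cone. We regard $\Gamma$ as a subgroup of $O(V)$. Each of its elements extends to an isometry of $\Lambda$ sending $v$ to $\pm v$.

Set $\epsilon=1$ for $K3^{[n]}$ type and $\epsilon=0$ for Kummer type. A \emph{wall} is a hyperplane of $\Hh$ of the form $a^\perp$, where
\begin{equation}\label{BMwall}
a\in\Lambda,\qquad a^2\geq-2\epsilon,\qquad |(a,v)|\leq N.
\end{equation}
A \emph{chamber} is a connected component of the complement of the walls. We use the following known facts.

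\begin{thm}\label{known}
The group $\Gamma$ has finite index in $O(\NS(X))$, and the movable cone is a fundamental domain for a reflection subgroup $W\subset\Gamma$. The chambers in the movable cone are the ample cones of the birational models, and adjacent ones differ by a flop. Isomorphism classes of models correspond bijectively to $\Gamma$-orbits of chambers.
\end{thm}

The description of the walls is due to~\cite{BM14,BHT15,Mon15,Yos16}; both deformation types are covered by~\cite[Theorem~2.9]{KLM19}. The statements on $\Gamma$ and $W$ follow from the Torelli theorem; see~\cite[Theorem~1.3 and Section~6]{Mar11} and~\cite{MY15}.

We now rescale. Write $a\in\Lambda$ as $a=\theta v+\sqrt{2N}\,u$, with $\theta\in\R$ and $u\in V$. Then $a^2=2N(\theta^2+u^2)$ and $(a,v)=2N\theta$. Equip $\R\oplus V$ with the form $\theta^2+u^2$. The pairs $(\theta,u)$ form a lattice $\widetilde A\subset\R\oplus V$ of covolume $1/\lambda$, in which $(1,0)$ is primitive. Hence the projection $A\subset V$ of $\widetilde A$ also has covolume $1/\lambda$, and $u\mapsto\theta$ defines a character
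\[
\tau:A\to\R/\Z
\]
of order $t$. Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lem}\label{walls}
The map $u\mapsto u^\perp$ is a bijection onto the set of walls from the set of pairs $\pm u$ of primitive vectors of $A$ such that
\begin{equation}\label{wall}
0<-u^2\leq\|\tau(u)\|^2+\epsilon/N.
\end{equation}
\end{lem}

\begin{proof}
Condition~\eqref{BMwall} reads $|\theta|\leq\frac12$ and $-u^2\leq\theta^2+\epsilon/N$, and $a^\perp$ is a hyperplane of $\Hh$ exactly when $u^2<0$. Since $\|k\theta\|\leq k\|\theta\|$ for $k\in\Z^+$, if $ku$ satisfies~\eqref{wall} then so does $u$.
\end{proof}

Let $L\subset V$ and $\widetilde L\subset\R\oplus V$ be the duals of $A$ and $\widetilde A$. Both have covolume $\lambda$, and
\[
\widetilde L\subset\Z\oplus V,\qquad\widetilde L\cap V=L,\qquad\widetilde L\cap\R=t\Z.
\]
Every $x\in\Hh$ defines a Euclidean norm
\[
|(\theta,u)|_x^2=\theta^2+2(u,x)^2-u^2
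\]
on $\R\oplus V$. It satisfies $|(\xi,\xi')|\leq|\xi|_x|\xi'|_x$ and $|\xi|_y\leq e^{\dist(x,y)}|\xi|_x$. Define
\[
\ell(x)=\min_{\xi\in L\setminus\{0\}}|\xi|_x,\qquad m(x)=\min_{\xi\in\widetilde L\setminus\R}|\xi|_x.
\]
These functions are $\Gamma$-invariant, and their logarithms are $1$-Lipschitz. If $(j,w)\in\widetilde L$ then $tw\in L$, so $\ell/t\leq m\leq\ell$.

If $u^2<0$ and $u^\perp$ lies at distance $r$ from $x$, then $|u|_x^2=-u^2\cosh2r$. In particular, the walls are locally finite. We record two further consequences.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $\xi\in L$ and $|\xi|_x\leq\frac12$, then $(u,\xi)=0$ for every wall $u^\perp$ through $x$.
\item Fix $c,r,Z>0$. If $\ell(x)\geq c$, then $O(\lambda)$ vectors $u\in A$ with $0<-u^2\leq Z$ define hyperplanes meeting the ball $B(x,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $|u|_x^2\leq\frac54$, so the integer $(u,\xi)$ has absolute value less than $1$. In (2) the norms $|u|_x$ are bounded. By transference, the covering radius of $A$ for $|\cdot|_x$ is $O(1/\ell(x))$. So the Voronoi cells of these vectors lie in a bounded ball, and each has volume $1/\lambda$.
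\end{proof}

From now on $X$ runs through a sequence with $\rho\geq1$ fixed, $\lambda\to\infty$, and $t\to t_0\geq2$. In particular, $N\to\infty$. Implied constants never depend on the member of the sequence. Given points $x\in\Hh$, one for each member, we identify the spaces $V$ isometrically so that $x$ becomes a fixed point. We will prove several estimates for every such sequence with $m(x)\to\infty$. They then hold uniformly on $\{m\geq K\}$ whenever $K\to\infty$.

\section{Proof of the Main Theorem}

\subsection{The local count}
Let $\nu$ be the uniform probability measure on the elements of order exactly $t_0$ in $(\R/\Z)^{\rho+1}$, or the Haar measure if $t_0=\infty$. Let $\nu_k$ be its projection to the first $k$ coordinates. The \emph{index} of a tuple $U\in A^k$ is the index of its span in the saturation, or $\infty$ if $U$ is linearly dependent. Tuples of index one are called \emph{primitive}.

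\begin{lem}\label{equi}
Suppose that $m(x)\to\infty$, and let $1\leq k\leq\rho$.
\begin{enumerate}
\item A fixed bounded subset of $V^k$ contains at most $(\eta_J+o(1))\lambda^k$ tuples of index greater than $J$, where $\eta_J\to0$ as $J\to\infty$.
\item Let $\Omega\subset V^k\times(\R/\Z)^k$ be bounded, with boundary of measure zero for $dU\times\nu_k$. The number of primitive $U$ with $(U,\tau(U))\in\Omega$ is
\[
\lambda^k\Big((dU\times\nu_k)(\Omega)\prod_{i=\rho+2-k}^{\rho+1}\zeta(i)^{-1}+o(1)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The covering radius of $A$ tends to zero. So, in a Minkowski reduced basis of $A$, the tuples in a bounded set lie in a box of $O(\lambda^k)$ integer matrices, all of whose sides tend to infinity. We use the Ekedahl-Poonen sieve~\cite[Lemma~5.1]{Poo03}. It states that for two coprime polynomials, the points at which both values are divisible by a common prime $p>P$ have upper density tending to $0$ as $P\to\infty$. Here density is taken over boxes whose sides tend to infinity at arbitrary rates.

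Applying this to two maximal minors, we may discard the tuples that are dependent modulo some $p>P$. For each $p\leq P$, the density of the matrices whose maximal minors all vanish modulo $p^e$ tends to $0$ as $e\to\infty$. This proves (1).

For (2), it now suffices to count tuples that are independent modulo every prime dividing $q=P!$, and then to let $P\to\infty$. These make up a proportion $\prod_{p\leq P}\prod_{i=\rho+2-k}^{\rho+1}(1-p^{-i})$ of the residue classes modulo $q$.

Suppose that $t_0=\infty$. The minimum of $\widetilde L$ is $\min(t,m(x))\to\infty$, so the covering radius of $\widetilde A$ tends to zero. Hence every coset of $q\widetilde A^k$ equidistributes in $(\R\oplus V)^k$. The claim follows by lifting each $u\in A$ to the unique $(\theta,u)\in\widetilde A$ with $-\frac12<\theta\leq\frac12$.

Suppose that $t_0<\infty$, and take $P\geq t_0$. Every coset of $qA^k$ equidistributes in $V^k$, and $\tau$ is constant on it. The group $GL_{\rho+1}(\Z/q)$ acts transitively both on the admissible cosets and on the characters of order $t_0$. Therefore $\tau(U)$ has distribution $\nu_k$ over the admissible cosets.
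\end{proof}

Let $Q$ be a positive definite form on $\Z^\rho$ and let $\theta\in(\R/\Z)^\rho$. The finitely many nonzero $z\in\Z^\rho$ with $Q(z)\leq\|\theta\cdot z\|^2$ define a central hyperplane arrangement. Let $\mu(Q,\theta)$ be the absolute value of its M\"obius function at the origin if these vectors span $\R^\rho$, and zero otherwise. Let $\mathcal M$ be the cone of Minkowski reduced forms, with the measure $dQ=\prod_{i\leq j}dQ_{ij}$ on Gram matrices. Let $\kappa_i$ be the volume of the unit ball in $\R^i$. Define
\begin{align}
c_\rho(t_0)&=\frac{\kappa_{\rho-1}}{(\rho+1)\zeta(\rho+1)}\int\|\theta\|^{\rho+1}\,d\nu_1(\theta),\label{c}\\
C_\rho(t_0)&=\frac12\Big(\prod_{i=1}^\rho\frac{i\kappa_i}{2\zeta(i+1)}\Big)\int_{\mathcal M}\int\mu(Q,\theta)\,d\nu_\rho(\theta)\,dQ.\label{C}
\end{align}
Both are positive. Indeed, as $t_0\geq2$, the points $\theta$ with no zero coordinate have positive measure, and for these $\mu(Q,\theta)\geq1$ when $Q$ is small. The next proof shows that $C_\rho(t_0)$ is finite.

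\begin{prop}\label{local}
Suppose that $m(x)\to\infty$. Fix $r>0$ and let $B=B(x,r)$.
\begin{enumerate}
\item If $\dist(x,y)=r$, then $(c_\rho(t_0)+o(1))\lambda r$ walls separate $x$ from $y$.
\item The largest diameter of a chamber meeting $B$ tends to zero.
\item The number of chambers meeting $B$ is $(C_\rho(t_0)+o(1))\lambda^\rho\vol(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Use hyperbolic polar coordinates in the plane spanned by $x$ and $y$. The set of $u\in V$ with $(u,x)>0>(u,y)$ and $-u^2\leq s^2$ is bounded, and has volume
\[
r\int_0^s a\,\kappa_{\rho-1}(s^2-a^2)^{(\rho-1)/2}\,da=\frac{r\kappa_{\rho-1}s^{\rho+1}}{\rho+1}.
\]
Since $\epsilon/N\to0$, part (1) follows from Lemmas~\ref{walls} and~\ref{equi}. These lemmas also show that every nonempty open set of hyperplanes eventually contains a wall. By compactness, for fixed $\delta>0$, eventually any two points of $B(x,r+1)$ at distance at least $\delta$ are strictly separated by a wall. As chambers are convex, this gives (2).

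For (3), work in the Klein model. By Zaslavsky's formula~\cite{Zas77}, the number of chambers meeting the convex open set $B$ is $\sum_F\mu(F)$. Here $F$ runs over the intersections of walls that meet $B$, and $\mu(F)$ is the absolute value of the M\"obius function. By the broken circuit theorem, if $F$ has codimension $k$ then $\mu(F)$ is at most the number of sets of $k$ walls with intersection $F$. Only $O(\lambda)$ walls meet $B$. So the sum is $O(\lambda^\rho)$, and the terms with $k<\rho$ contribute $O(\lambda^{\rho-1})$. It remains to sum $\mu(y)$ over the \emph{vertices} $y\in B$, that is, over the zero-dimensional intersections.

For a vertex $y$, the lattice $A\cap y^\perp$ is primitive of rank $\rho$. Choose a basis $U=(u_1,\dots,u_\rho)$ such that $Q=(-(u_i,u_j))$ lies in $\mathcal M$. There are exactly two choices, $\pm U$, unless $Q\in\partial\mathcal M$. The form $Q$ is bounded, because the lattice contains $\rho$ independent solutions of~\eqref{wall}. Fix $\delta>0$. We distinguish two kinds of vertices.

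{\bf Case 1: $\det Q\geq\delta$.} Then $Q$ lies in a compact set of positive definite forms. The walls through $y$ are given by the nonzero $z\in\Z^\rho$ with
\[
Q(z)\leq\|\tau(U)\cdot z\|^2+\epsilon/N,
\]
and all such $z$ belong to a fixed finite set. Hence $\mu(y)$ is bounded. It eventually equals $\mu(Q,\tau(U))$ outside any given neighbourhood of the finitely many null sets $Q(z)=\|\theta\cdot z\|^2$. The function $\mu(Q,\theta)$ is locally constant off these sets, and $\partial\mathcal M$ is null. So Lemma~\ref{equi}(2) applies.

To evaluate the resulting integral, note that $dU$ pushes forward under $U\mapsto(Q,y)$ to
\[
\prod_{i=1}^\rho\frac{i\kappa_i}{2}\;dQ\,dy.
\]
By invariance it is enough to check this at one point $y$. Write $u_i=h_iy+u_i'$ with $u_i'\perp y$. At $h=0$ we have $dh=(\det Q)^{1/2}dy$, while Euclidean measure $dU'$ pushes forward to $\prod_i(i\kappa_i/2)(\det Q)^{-1/2}dQ$. Thus these vertices contribute $(C^\delta+o(1))\lambda^\rho\vol(B)$, where $C^\delta$ is~\eqref{C} restricted to $\det Q\geq\delta$. The bound $O(\lambda^\rho)$ and monotone convergence show that $C^\delta\to C_\rho(t_0)<\infty$ as $\delta\to0$.

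{\bf Case 2: $\det Q<\delta$.} Bound $\mu(y)$ by the number of independent $\rho$-tuples of solutions of~\eqref{wall} in $y^\perp$. All these tuples lie in a fixed bounded set. A tuple of index $J$ has Gram determinant of absolute value $J^2\det Q$. So either $J>\delta^{-1/4}$, or this absolute value is less than $\delta^{1/2}$. Tuples of the first kind are controlled by Lemma~\ref{equi}(1). Those of the second kind lie in a bounded semialgebraic set whose volume tends to zero with $\delta$. Hence these vertices contribute at most $(\eta'_\delta+o(1))\lambda^\rho$, with $\eta'_\delta\to0$.

Letting $\delta\to0$ proves (3).
\end{proof}

\subsection{Points with short vectors}
In the rest of this section $\rho\geq2$. We call a $\Gamma$-invariant subset of $\Hh$ \emph{negligible} if its image has volume $o(\vol(\Gamma\backslash\Hh))$.

\begin{lem}\label{nondiv}
There is a sequence $K\to\infty$ with the following property. Put
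\[
\mathcal G=\{x\in\Hh\mid m(x)\geq K,\ \ell(x)\geq\lambda^{1/(\rho+1)}/\log\lambda\}.
\]
Then for each fixed $r$, the $r$-neighbourhood of $\Hh\setminus\mathcal G$ is negligible.
\end{lem}

\begin{proof}
Let $G=SO(V)^\circ$, acting trivially on $\R$. Let $\Gamma_0\subset\Gamma\cap G$ be a subgroup of finite index preserving $\widetilde L$. Let $L'$ be a real multiple of $L$ or of $\widetilde L$, such that every primitive sublattice with $G$-invariant span has covolume at least $1$. We claim that the points $x$ at which $L'$ has a nonzero vector shorter than $\delta$ occupy a proportion $O(\delta^\alpha)$ of $\Gamma\backslash\Hh$, where $\alpha>0$ depends only on $\rho$.

Fix $x_0\in\Hh$ and a nontrivial unipotent one-parameter subgroup $n_s$ of $G$. For $g\in G$ and a nonzero primitive sublattice $M\subset L'$, the square of the covolume of $M$ at $gn_sx_0$ is a polynomial in $s$ of bounded degree. It is constant only if $gn_sg^{-1}$ preserves $M_\R$ for all $s$. If this holds for a set of $g$ of positive measure, then it holds for all $g$ by analyticity. In that case $M_\R$ is $G$-invariant, as $G$ is simple.

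Only finitely many $M$ have covolume less than $1$ at $gx_0$. So for almost every $g$ and all large $T$, every $M$ has covolume at least $1$ for some $s\in[0,T]$. Under this hypothesis, \cite[Proposition~3.2 and Theorem~5.2]{KM98} state that the $s\in[0,T]$ for which $L'$ has a nonzero vector shorter than $\delta$ have measure $O(\delta^\alpha T)$. Integrating over $g\in\Gamma_0\backslash G$, and using invariance of the measure and Fatou's lemma, we obtain the claim.

Apply the claim to $L'=\lambda^{-1/(\rho+1)}L$. Since $\log\ell$ is Lipschitz, this deals with the second condition defining $\mathcal G$. If $t_0<\infty$, take $K=\log\lambda$; then the first condition eventually follows from the second, as $m\geq\ell/t$.

If $t_0=\infty$, put $R=\min(t,\lambda^{1/(\rho+2)})$. The nonzero invariant subspaces of $\R\oplus V$ are $\R$, $V$ and $\R\oplus V$. They meet $\widetilde L$ in lattices of covolume $t$, $\lambda$ and $\lambda$. So the claim applies to $L'=R^{-1}\widetilde L$, and we can take $K=\sqrt R$.
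\end{proof}

A negligible set could still contain most of the chambers, because Lemma~\ref{basic}(2) is not available when $\ell$ is very small. The next proposition rules this out. The function used in its proof comes from the theory of semistable lattices of Stuhler and Grayson~\cite{Gra84}.

\begin{prop}\label{escape}
There is a constant $c>0$, depending only on $\rho$, such that if $\lambda\geq1$ then the closure of every chamber contains a point with $\ell\geq c$.
\end{prop}

\begin{proof}
For a small constant $0<c<1$, consider
\[
\Phi(x)=\min_{M\subset L}c^{-\rk M}\covol_x(M),
\]
where the zero lattice has covolume $1$. Then $\Phi\leq1$ is continuous and $\Gamma$-invariant, and $\ell\geq c\Phi$. It suffices to find a point with $\Phi=1$ in the closure of a given chamber $\mathcal C$.

The $O(V)$-orbit of $L$ is closed in the space of lattices, since the Gram matrices of its members lie in a discrete set. By Mahler's criterion, each set $\{\Phi\geq\delta\}$ with $\delta>0$ is therefore compact modulo $\Gamma$. As the chambers are locally finite, $\Phi$ attains its maximum on $\overline{\mathcal C}$ at some point $x$. Suppose that $\Phi(x)<1$.

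Call $M$ \emph{minimal} if it attains the minimum at $x$. There are finitely many such lattices, and they are nonzero and primitive. They have rank at most $\rho$, because $c^{-\rho-1}\lambda>1$. The inequality
\[
\covol_x(M\cap M')\covol_x(M+M')\leq\covol_x(M)\covol_x(M')
\]
shows that their intersection $M_0$ is again minimal, and hence nonzero.

Every corank one sublattice $M'\subset M_0$ satisfies $\covol_x(M_0)\leq c\covol_x(M')$. Take $M'$ to be spanned by vectors realizing all but the last of the successive minima of $M_0$. Minkowski's second theorem then shows that the last one is $O(c)$. We choose $c$ so that it is at most $\frac12$. By Lemma~\ref{basic}(1), the equation of every wall through $x$ vanishes on $M_0$.

We next compute how covolumes vary. Let $\omega$ be a unit tangent vector at $x$, let $y_s=x\cosh s+\omega\sinh s$, and put
\[
F_M(s)=\covol_{y_s}(M)^2/\covol_x(M)^2.
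\]
The translation from $x$ to $y_s$ multiplies $x\pm\omega$ by $e^{\pm s}$ and fixes their orthogonal complement. Decomposing the top exterior power of $M$ into eigenvectors, we find
\[
F_M(s)=a_+e^{2s}+a_0+a_-e^{-2s},\qquad F_M'(0)=-4\langle P_Mx,\omega\rangle.
\]
Here $a_\pm,a_0\geq0$, and the inner product and the orthogonal projection $P_M$ onto $M_\R$ refer to $|\cdot|_x$. So $F_M$ is either strictly convex or constant. If it is constant, the translations preserve $M_\R$ and act on it with determinant one. In that case $M_\R$ either contains both $x$ and $\omega$ or is orthogonal to both. We now proceed in two steps.

{\bf Step 1: we may assume that $x\in M_\R$ for every minimal $M$.} If $x\notin(M_0)_\R$, choose a nonzero $\xi\in M_0$ with $\langle\xi,x\rangle\geq0$. Let $\omega$ be the unit vector in the direction of $\langle\xi,x\rangle x-\xi$. Every wall through $x$ contains the geodesic $y_s$, so $y_s\in\overline{\mathcal C}$ for small $s$. Every minimal $M$ contains $\xi$, and hence
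\[
\langle P_Mx,\langle\xi,x\rangle x-\xi\rangle=\langle\xi,x\rangle\big(|P_Mx|_x^2-1\big)\leq0.
\]
Thus $F_M'(0)\geq0$. As $M$ is not orthogonal to $\xi$, either $F_M$ is strictly increasing for $s\geq0$, or it is constant and $M_\R$ contains the geodesic. So for small $s>0$ the point $y_s$ is again a maximum of $\Phi$ on $\overline{\mathcal C}$. The lattices that are minimal there are minimal at $x$ and have $F_M$ constant, so their spans contain $y_s$. Replace $x$ by $y_s$.

{\bf Step 2: moving into the chamber.} Choose $y\in\mathcal C$ close to $x$ and outside the finitely many proper subspaces $M_\R$ with $M$ minimal. Let $\omega$ point towards $y$. For each minimal $M$ we have $P_Mx=x$, so $F_M'(0)=0$. Also $F_M$ is not constant, since $M_\R$ contains $x$ but not $y$. Therefore all these covolumes are strictly larger at $y$, and $\Phi(y)>\Phi(x)$. This is a contradiction.
\end{proof}

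\subsection{The global count}

\begin{thm}\label{global}
Let $\rho\geq2$, $\lambda\to\infty$ and $t\to t_0\geq2$. Then
\[
b(X)\sim C_\rho(t_0)\lambda^\rho\vol(\Gamma\backslash\Hh).
\]
For a proportion $1-o(1)$ of the birational models $Y$:
\begin{itemize}
\item the nef cone of $Y$ is rational polyhedral and contains no nonzero isotropic class, so $Y$ has no Lagrangian fibration;
\item $\mathrm{Aut}(Y)$ acts trivially on $\NS(Y)$, and hence is finite.
\end{itemize}
\end{thm}

\begin{proof}
For a bounded convex open set $\mathcal C\subset\Hh$, let $z(\mathcal C)\in\mathcal C$ be the point on the ray through $\int_{\mathcal C}x\,dx\in V$. The stabilizer $\Gamma_{\mathcal C}$ fixes $z(\mathcal C)$. So it is a finite subgroup of $GL_{\rho+1}(\Z)$, and has order $O(1)$. For a locally finite $\Gamma$-invariant family $\mathcal F$ of such sets, unfolding gives
\begin{equation}\label{unfold}
\beta\sum_{\mathcal C\in\Gamma\backslash\mathcal F}\frac1{|\Gamma_{\mathcal C}|}=\int_{\Gamma\backslash\Hh}\#\{\mathcal C\in\mathcal F\mid z(\mathcal C)\in B(x,1)\}\,dx,
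\end{equation}
where $\beta$ is the volume of a unit ball in $\Hh$. Call a chamber \emph{good} if its closure meets $\mathcal G$, and \emph{bad} otherwise. We apply~\eqref{unfold} three times.

{\bf Step 1: good chambers, counted with weights.} By Proposition~\ref{local}(2), good chambers have diameter $o(1)$. If $B(x,1)\subset\mathcal G$, the integrand in~\eqref{unfold} is therefore $(C_\rho(t_0)+o(1))\lambda^\rho\beta$, by Proposition~\ref{local}(3). The other points form a negligible set. There the integrand vanishes unless $\dist(x,\mathcal G)<2$, in which case it is $O(\lambda^\rho)$ by Lemma~\ref{basic}(2). Hence the sum of $1/|\Gamma_{\mathcal C}|$ over the orbits of good chambers is asymptotic to $C_\rho(t_0)\lambda^\rho\vol(\Gamma\backslash\Hh)$.

{\bf Step 2: good chambers with nontrivial stabilizer.} Let $\dist(x,\mathcal G)<2$. At $x$, the lattice $\lambda^{-1/(\rho+1)}L$ has covolume one and minimum at least $e^{-2}/\log\lambda$. So it contains $\rho+1$ independent vectors of length $O((\log\lambda)^\rho)$, and only $(\log\lambda)^{O(1)}$ vectors of that order of length. It follows that at most $(\log\lambda)^{O(1)}$ elements of $\Gamma$ have a fixed point in $B(x,1)$.

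The fixed locus of an element $\gamma\neq1$ is totally geodesic of dimension at most $\rho-1$. So it meets $O(\lambda^{\rho-1})$ chambers inside $B(x,1)$. For the good chambers with $\Gamma_{\mathcal C}\neq1$, the integrand in~\eqref{unfold} is thus $o(\lambda^\rho)$ everywhere. Consequently the weights in Step~1 may be dropped.

{\bf Step 3: bad chambers.} These need not be bounded, so we subdivide them. Let $c$ be as in Proposition~\ref{escape}, and let $Z\geq\frac54$ be a large constant. The hyperplanes $u^\perp$ with $u\in A$ and $0<-u^2\leq Z$ include all the walls. They cut $\Hh$ into regions, which we call \emph{cells}.

We claim that if $\ell(y)\geq c$, then every cell whose closure contains $y$ lies in $B(y,1)$. Let $\dist(y,y')=1$, and let $u_0$ be a normal vector of the bisector of $y$ and $y'$ with $-u_0^2=Z/2$. There is a vector $u\in A$ with $|u-u_0|_y=O(1/c)$. If $Z$ is large in terms of $\rho$, then $0<-u^2\leq Z$ and $u^\perp$ strictly separates $y$ from $y'$. The claim follows by convexity.

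Let $\mathcal F$ be the family of cells whose closures meet $\{\ell\geq c\}\setminus\mathcal G$. By Proposition~\ref{escape}, every bad chamber contains a member of $\mathcal F$. The integrand in~\eqref{unfold} vanishes unless $x$ is within distance $2$ of $\{\ell\geq c\}\setminus\mathcal G$. This region is negligible by Lemma~\ref{nondiv}, and on it the integrand is $O(\lambda^\rho)$ by Lemma~\ref{basic}(2). So there are $o(\lambda^\rho\vol(\Gamma\backslash\Hh))$ orbits of bad chambers.

The formula for $b(X)$ now follows from Theorem~\ref{known}. We have also shown that almost all orbits consist of bounded chambers with trivial stabilizer, which gives the remaining assertions.
\end{proof}

\section{Applications of the Proof}

\subsection{The number of flops}
The local count shows that the number of flops between two models recovers the hyperbolic metric on the movable cone. By a flop we mean one of relative Picard number one.

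\begin{prop}
Let $\rho\geq1$. Let $x,y\in\Hh$ be points of the movable cone at a fixed distance $r>0$, lying in the ample cones of models $Y$ and $Y'$. If $m(x)\to\infty$, then a shortest factorization of $Y\dashrightarrow Y'$ into flops has length $(c_\rho(t_0)+o(1))\lambda r$. For $t_0=\infty$ the constant is
\[
c_\rho(\infty)=\frac{\kappa_{\rho-1}}{2^{\rho+1}(\rho+1)(\rho+2)\zeta(\rho+1)}.
\]
\end{prop}

\begin{proof}
A flop crosses exactly one wall, so the length is at least the number of walls separating $x$ from $y$. A general segment between the two chambers stays in the movable cone, and it crosses exactly these walls, one at a time. Now apply Proposition~\ref{local}(1) and evaluate~\eqref{c}.
\end{proof}

For $\rho\geq2$, the hypothesis on $x$ holds outside a negligible set, by Lemma~\ref{nondiv}.

\subsection{The order of growth}
To deduce Corollary~\ref{growth} we need the following rough form of Siegel's volume formula.

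\begin{lem}\label{volume}
Let $\rho\geq2$ and $\delta=|\disc\NS(X)|$, and let $w$ be the number of primes dividing $2\delta$. Then $\vol(\Gamma\backslash\Hh)=\delta^{\rho/2}e^{O(w)}$.
\end{lem}

\begin{proof}
Put $M=\NS(X)$ and $P=M^\perp\subset\widetilde\Lambda$. Let $\mathbf G\subset O(\widetilde\Lambda)$ be the subgroup scheme over $\Z$ that fixes $P$ pointwise. By the description of the monodromy groups in~\cite[Lemma~9.2]{Mar11} and~\cite{Mar23}, a subgroup of bounded index in $\mathbf G(\Z)$ lies in $\Gamma$. Conversely, Hodge monodromies act on $v$ by a sign, and on the transcendental lattice through a finite group of bounded order. So $\Gamma$ and $\mathbf G(\Z)$ are commensurable with bounded indices.

The group scheme $O(\widetilde\Lambda)$ is smooth, and its Lie algebra consists of the alternating forms on $\widetilde\Lambda$. It acts on the smooth scheme of fibrewise injective isometric maps $P\to\widetilde\Lambda$. The tangent space of the latter at the inclusion consists of the bilinear forms on $P\times\widetilde\Lambda$ that are alternating on $P$. Over every field, the differential of the orbit map is restriction, which is surjective with kernel $\bigwedge^2M$. Hence $\mathbf G$ is smooth with Lie algebra $\bigwedge^2M$.

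Normalize the Haar measures at all places by the lattice $\bigwedge^2M$. Then $\vol\mathbf G(\Z_p)=p^{-e}\#\mathbf G(\mathbb F_p)$, where $e=\binom{\rho+1}2$. A connected affine group of dimension $e$ has between $(p-1)^e$ and $(p+1)^e$ points. The number of components of $\mathbf G_{\mathbb F_p}$ is bounded, as these stabilizers belong to a family of finite type. So $\vol\mathbf G(\Z_p)=e^{O(1)}$.

Let $K_p$ be the preimage of $\mathbf G(\Z_p)$ in $\mathrm{Spin}(M_{\Q_p})$. Its volume is $e^{O(1)}$ for all $p$, and it is $1+O(p^{-2})$ if $p\nmid2\delta$. The spin group has Tamagawa number one and satisfies strong approximation~\cite[Chapters~5 and~7]{PR94}. Therefore the lattice in $\mathrm{Spin}(V)$ defined by the groups $K_p$ has covolume $\prod_p\vol(K_p)^{-1}=e^{O(w)}$. Its image has index $e^{O(w)}$ in $\mathbf G(\Z)$, because the spinor norms that occur have even valuation at all $p\nmid2\delta$.

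Finally, $\bigwedge^2M$ has covolume $\delta^{\rho/2}$ in $\bigwedge^2V$. So passing to the hyperbolic normalization multiplies the volume by a constant times $\delta^{\rho/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
The definition of $t$ gives $2N\delta=t^2D$, so $\lambda^2\delta=t^2(2N)^{\rho+1}$. Since $t\leq2N$ and $\lambda\to\infty$, we have $\delta\leq N^{O(1)}$, and hence $e^{O(w)}=N^{o(1)}$. By Theorem~\ref{global} and Lemma~\ref{volume},
\[
b(X)=(\lambda^2\delta)^{\rho/2}N^{o(1)}=t^\rho N^{\rho(\rho+1)/2+o(1)}.
\]
For a Hilbert scheme $t=2N$, and $\lambda\to\infty$ means that $|\disc\NS(S)|=o(n^{\rho+2})$.
\end{proof}

\section{Picard rank one and Beauville-Mukai systems}

Now let $\rho=1$, so that $\Hh$ is a line and the walls are points. There are no unipotent flows, and we replace Lemma~\ref{nondiv} by a direct argument. Let $I\subset\Hh$ be the set of $x$ such that $|\xi|_x\geq1$ for all nonzero isotropic $\xi\in L$. If $\NS(X)$ is anisotropic, then $I=\Hh$ and $\Gamma\backslash\Hh$ is compact. Otherwise $I$ is compact and $\Gamma$ is finite.

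\begin{thm}\label{ranktwo}
Suppose that $\rho=1$ and $N/D\to\infty$. Let $\Gamma'\subset\Gamma$ be any subgroup of finite index. Then the number of $\Gamma'$-orbits of chambers is asymptotic to $\frac{\lambda}{4\pi^2}\vol(\Gamma'\backslash I)$. In particular,
\[
b(X)\sim\frac{\lambda}{4\pi^2}\vol(\Gamma\backslash I).
\]
\end{thm}

\begin{proof}
The divisibility $2N/t$ of $v$ in $\Lambda$ divides $D$. So $t_0=\infty$, and $c_1(\infty)=1/4\pi^2$. Put $R=\sqrt{2N/D}$ and $K=\log R$.

The bilinear form on $\widetilde L$ takes values in $R^2\Z$. Hence at any point $x$, the vectors of $\widetilde L$ shorter than $R$ span a totally isotropic subspace. As the signature is $(2,1)$, this subspace has dimension at most one. So $\{m<R\}$ is the disjoint union of the intervals
\[
J_\xi=\{x\mid|\xi|_x<R\},
\]
where $\pm\xi=\pm(j,w)$ runs over the primitive isotropic vectors of $\widetilde L$. On $J_\xi$ we have $m(x)=|\xi|_x$.

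{\bf Case 1: $j\neq0$.} Then $|\xi|_x=\sqrt2\,|j|\cosh s>1$, where $s$ is the distance from $x$ to $w^\perp$. The part of $J_\xi$ where $m<K$ has length at most $2\log2K$. If this part is nonempty, then $J_\xi$ has length at least $2\log(R/K)$.

{\bf Case 2: $j=0$.} Then $\xi\in L$, and $|\xi|_x=e^s$ for an arclength coordinate $s$. The interval $J_\xi\cap I$ has length $\log R$, and its part where $m<K$ has length $\log K$.

It follows that $m\geq1$ on $I$, and that $\{m<K\}$ occupies a proportion at most $\log2K/\log(R/K)=o(1)$ of $\Gamma'\backslash I$.

Let $f(x)$ be the number of walls in the interval of length one centred at $x$. By Proposition~\ref{local}(1), $f=(1+o(1))\lambda/4\pi^2$ on $\{m\geq K\}$. By Lemma~\ref{basic}(2), $f=O(\lambda)$ within distance $2$ of $I$. Elsewhere $f=0$ by Lemma~\ref{basic}(1), since a negative vector in the plane $V$ is never orthogonal to a nonzero isotropic one. If $I\neq\Hh$, its length tends to infinity by Case~2. In all cases we obtain
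\[
\int_{\Gamma'\backslash\Hh}f\sim\frac{\lambda}{4\pi^2}\vol(\Gamma'\backslash I).
\]
The left side differs from the number of orbits of chambers by $O(1)$. The right side tends to infinity, because in the anisotropic case the translation lengths in $\Gamma$ are logarithms of quadratic units, and so are bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BMcount}]
Here $D=2d$ and $\lambda=2N^{3/2}/\sqrt d$. The lattice $\NS(X)$ has an orthogonal basis $\widetilde H,B$ with $\widetilde H^2=2d$ and $B^2=-2N$. By~\cite[Proposition~13.1]{BM14} (see also~\cite[Section~2]{BC22}), the movable cone is spanned by $\widetilde H$ and $\widetilde H-\gamma B$. In the three cases,
\[
\gamma=\sqrt{d/N},\qquad\gamma=\frac{dq}{Np},\qquad\gamma=\frac{dq}{p},
\]
respectively. In each case $W$ has finite index in $\Gamma$, and we apply Theorem~\ref{ranktwo} with $\Gamma'=W$. In cases (2) and (3), the movable cone has length $\operatorname{artanh}(\gamma\sqrt{N/d})=\log E$.

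In case (1), write $N=\Delta h^2$ and $d=\Delta k^2$ with $\gcd(h,k)=1$. As in~\cite[Section~5]{QS22}, the isotropic ray of the movable cone is spanned by the primitive Mukai vector $\mathbf u=(k,-hH,\Delta kh^2)$, where $H$ is the ample generator of $\Pic(S)$. This vector has divisibility $k$ in $\Lambda$, so the corresponding primitive vector of $L$ is $\xi=\sqrt{2N}\,\mathbf u/k$. At $x=\widetilde H/\sqrt{2d}$ we find
\[
|\xi|_x=\sqrt2\,|(\xi,x)|=2\sqrt2\,N.
\]
Since $W$ is generated by the reflection in $x$, the length of $W\backslash I$ is $\log(2\sqrt2N)\sim\log N$.
\end{proof}

In case (1), the Hilbert scheme is birational to a twisted Beauville-Mukai system on the Fourier-Mukai partner $M_H(\mathbf u)$ of $S$; see~\cite[Section~11]{BM14} and~\cite[Section~5]{QS22}. This model has a nef isotropic class, so it occupies the last chamber of the movable cone, while the Hilbert scheme occupies the first. We arrive at the counterpart of Theorem~\ref{QS}.

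\begin{cor}
Let $S$ have Picard rank one and degree $2\Delta k^2$. Suppose that $\gcd(h,k)=1$ and $h/k\to\infty$. Then the number of flops needed to pass from $\Hilb{\Delta h^2+1}(S)$ to the twisted Beauville-Mukai system is asymptotic to
\[
\frac{\Delta h^3\log(\Delta h^2)}{2\pi^2k},
\]
uniformly in $\Delta$.\qed
\end{cor}

\end{document}
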